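\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ph}{\varphi}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\wJ}{\widetilde{J}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\hc}{\mathrm{h.c.}}
\DeclareMathOperator{\dom}{dom}

\title{A short proof of the norm approximation for bosonic fluctuations around nonlinear Schr\"odinger dynamics}
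\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boccato, Cenatiempo and Schlein proved that the Fock space evolution of correlated coherent states of bosons with interaction $N^{3\beta-1}V(N^\beta x)$ is approximated in norm by a quadratic dynamics, for every $0<\beta<1$. We give a short proof of their two theorems, with the same rate and the same dependence on time. We complete the square in the interaction around the correlated pair wave function and never expand this square. The energy bound and the error estimate then follow from the Cauchy--Schwarz and Hardy inequalities.
\end{abstract}

\section{Introduction}

The evolution of a Bose gas with many particles can be approximated at two levels of precision. The reduced densities only detect the condensate, which obeys a nonlinear one-particle equation. To approximate the wave function in norm, one must also follow the fluctuations around the condensate. Bogoliubov theory predicts that their generator is quadratic in creation and annihilation operators.

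We study this question on the bosonic Fock space $\cF$ over $L^2(\bR^3)$, with vacuum $\Omega$, operator-valued distributions $a_x,a_x^*$ and number operator $\cN=d\Gamma(1)$. The Hamilton operator is
\[
\cH_N=\cK+\cV_N,\qquad \cK=d\Gamma(-\Delta),\qquad
\cV_N=\frac1{2N}\int dxdy\,V_N(x-y)\,a_x^*a_y^*a_ya_x ,
\]
where $V_N(x)=N^{3\beta}V(N^\beta x)$. We write $b_0=\int V$.

In the mean field regime $\beta=0$, norm approximations go back to Hepp \cite{Hepp} and to Ginibre and Velo \cite{GV}; see also \cite{GMM,LNS}. They were extended to $\beta<1/3$ in \cite{GM1}, to $\beta<1/2$ in \cite{Kuz,NN} and, for a coupled system of effective equations and short times, to $\beta<2/3$ in \cite{GM2}. For large $\beta$ the short scale correlations among the particles have to be part of the ansatz. Benedikter, de Oliveira and Schlein \cite{BdOS} described them by a Bogoliubov transformation. With this tool, Boccato, Cenatiempo and Schlein \cite{BCS} obtained a norm approximation for all $0<\beta<1$. Results for a fixed number of particles followed, in \cite{BNNS} for $\beta<1$ and in \cite{COS} for the Gross--Pitaevskii regime $\beta=1$.

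The proofs in \cite{BCS,BNNS,COS} expand the conjugated Hamiltonian and estimate the many resulting terms. Shorter arguments have since been found for related questions. For the ground state energy, Brietzke, Fournais and Solovej \cite{BFS,FS} absorb the singular part of the interaction into a positive square. Related algebraic methods give the spectrum and condensation at low energy \cite{Br,BBCO}. Brennecke and Kroschinsky \cite{BK} adapted them to show that the dynamics preserves condensation; see also \cite{TV}. These works do not give a norm approximation of the dynamics. In this paper we show that completing the square also gives a short proof of the results of \cite{BCS}.

We first recall the ansatz of \cite{BCS}. Fix $\ell>0$ and let $\mathbf 1_\ell$ be the indicator function of the ball $|x|\le\ell$. Let $f_N$ be the Neumann ground state on this ball,
\begin{equation}\label{eq:neumann}
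\Big[-\Delta+\frac1{2N}V_N\Big]f_N=\lambda_Nf_N ,
\end{equation}
normalized by $f_N=1$ for $|x|=\ell$ and extended by $1$ outside the ball. Put $w_N=N(1-f_N)$ and $\nu_N=N\lambda_N$. The condensate solves
\begin{equation}\label{eq:NLS}
i\partial_t\ph^N_t=-\Delta\ph^N_t+\big((V_Nf_N)*|\ph^N_t|^2\big)\ph^N_t,\qquad \ph^N_0=\ph_0 ,
\end{equation}
and it is created by the Weyl operator $W_{N,t}=\exp\big(\sqrt N(a^*(\ph^N_t)-a(\ph_t^N))\big)$. From now on we abbreviate $\ph=\ph^N_t$, and we drop the indices $N,t$ when there is no ambiguity.

We identify operators on $L^2(\bR^3)$ with their kernels, and we write $g_x(y)=g(y,x)$. For functions $v,u$ on $\bR^3$ and a symmetric kernel $g$ we set
\[
(v\odot u)(x,y)=v(x-y)\,u\Big(\frac{x+y}2\Big),\qquad
P(g)=\frac12\int dxdy\,\big[g(x,y)a_x^*a_y^*+\hc\big].
\]
Correlations are produced by the Bogoliubov transformation
\[
T_{N,t}=e^{B},\qquad B=\frac12\int dxdy\,\big[k(x,y)a_x^*a_y^*-\hc\big],\qquad k=-w_N\odot\ph^2 .
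\]
It acts by
\begin{equation}\label{eq:A}
A_x:=T^*a_xT=a(c_x)+a^*(s_x),\qquad
c=\sum_{n\ge0}\frac{(k\bar k)^n}{(2n)!},\qquad s=\sum_{n\ge0}\frac{(k\bar k)^nk}{(2n+1)!}.
\end{equation}
For a quadratic expression $Q$, we denote by $\Theta Q$ the result of replacing $a_x$ by $A_x$, normal ordering, and discarding the constant. We need the kernels
\begin{align*}
h(x,y)&=(V_N*|\ph|^2)(x)\,\delta(x-y)+V_N(x-y)\ph(x)\overline{\ph(y)}, & \kappa&=-(\Delta_x+\Delta_y)k,\\
J(x,y)&=V_N(x-y)\ph(x)\ph(y), & \rho&=2\nu_N\mathbf 1_\ell\odot\ph^2+\tfrac12w_N\odot\Delta(\ph^2).
\end{align*}
The quadratic generator and the phase of \cite{BCS} are
\begin{align}
\cL_{2,N}(t)&=(i\partial_tT^*)T+\big[\Theta\cK-P(\kappa)\big]+\big[\Theta\big(d\Gamma(h)+P(J)\big)-P(J)\big]+P(\rho),\label{eq:L2}\\
\eta_N(t)&=\langle WT\Omega,\cH_NWT\Omega\rangle-N\langle\ph,i\partial_t\ph\rangle .\label{eq:eta}
\end{align}
Let $\cU_{2,N}(t;t')$ be the unitary propagator generated by $\cL_{2,N}(t)$. Its existence is part of Proposition \ref{prop:quad}.

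\medskip
\noindent\emph{Remark.} In \cite{BCS} these objects are written in expanded form. The first bracket in \eqref{eq:L2} is
\[
\int dx\,\Big[a^*(\nabla_xc_x)a(\nabla_xc_x)+a^*(\nabla_xs_x)a(\nabla_xs_x)+\big(a^*(\nabla_xc_x)a^*(\nabla_xs_x)-a_x^*a^*(-\Delta_xk_x)+\hc\big)\Big].
\]
Inserting $c=1+p$ and $s=k+r$ gives the operator $\cL^{(K)}_{2,N}$ of \cite{BCS}. In the same way, the second bracket is $\cL^{(V)}_{2,N}$, and $P(\rho)$ is the sum of the two remaining integrals in their generator. The term printed as $|\nabla\ph|^2$ in the arXiv version of \cite{BCS} comes from $\Delta(\ph^2)$ and has to be read as $\nabla\ph\cdot\nabla\ph$, as in \cite{BNNS}. Finally, by \eqref{eq:NLS},
\[
\eta_N=N\int dxdy\,(V_N(\tfrac12-f_N))(x-y)|\ph(x)\ph(y)|^2+\big\langle T\Omega,\big(\cK+d\Gamma(h)+P(J)+\cV_N\big)T\Omega\big\rangle ,
\]
and Wick's rule turns this into the formula in \cite{BCS}. The expanded forms play no role below.

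\begin{theorem}[{\cite[Theorem 1.1]{BCS}}]\label{thm:main1}
Suppose that $V$ is non-negative, smooth, radial and of compact support, and that $\ell>0$ and $\ph_0\in H^4(\bR^3)$. For $0<\beta<1$ put $\alpha=\min(\beta/2,(1-\beta)/2)$. Let $\xi_N\in\cF$ be unit vectors with $\sup_N\langle\xi_N,(\cK^2+\cN^2)\xi_N\rangle<\infty$. There are constants $C,c_1,c_2>0$ such that, for all sufficiently large $N$ and all $t\in\bR$,
\begin{equation}\label{eq:main}
\begin{split}
&\Big\|e^{-it\cH_N}W_{N,0}T_{N,0}\,\xi_N-e^{-i\int_0^t\eta_N(t')dt'}\,W_{N,t}T_{N,t}\,\cU_{2,N}(t;0)\,\xi_N\Big\|^2\\
&\hspace{7cm}\le CN^{-\alpha}\exp(c_1\exp(c_2|t|)).
\end{split}
\end{equation}
\end{theorem}

In \cite{BCS} one also assumes a bound on $\langle\xi_N,\cV_N\xi_N\rangle$, which we do not need.

The second result replaces $\cU_{2,N}$ by a dynamics independent of $N$. We set
\[
V_\infty=b_0\delta,\qquad f_\infty=1,\qquad \nu_\infty=\frac{3b_0}{8\pi\ell^3},\qquad
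w_\infty(x)=\frac{b_0}{8\pi}\Big[\frac1{|x|}-\frac3{2\ell}+\frac{|x|^2}{2\ell^3}\Big]\mathbf 1_\ell(x).
\]
With these choices, \eqref{eq:NLS} becomes the cubic nonlinear Schr\"odinger equation, and \eqref{eq:L2} defines $\cL_{2,\infty}(t)$. (The subtractions in the two brackets are performed on the kernels; see \eqref{eq:Q2}.) Let $\cU_{2,\infty}$ be its propagator.

\begin{theorem}[{\cite[Theorem 1.2]{BCS}}]\label{thm:main2}
Under the assumptions of Theorem \ref{thm:main1}, the bound \eqref{eq:main} also holds with $\cU_{2,\infty}$ in place of $\cU_{2,N}$.
\end{theorem}

The proof starts from the identity
\begin{equation}\label{eq:square}
\cV_N=\frac1{2N}\int dxdy\,V_N(x-y)\,\big|a_xa_y-Nf_N(x-y)\ph(x)\ph(y)\big|^2+P(\wJ)+\text{const},
\end{equation}
where $|F|^2=F^*F$ and $\wJ(x,y)=(V_Nf_N)(x-y)\ph(x)\ph(y)$. Outside the square, $\cH_N$ is now quadratic. Conjugation with $W$ and $T$ turns the operator inside the square into $\sqrt NX_{xy}+Z_{xy}$, with $X$ linear in creation and annihilation operators. Up to a small quadratic term, the Bogoliubov approximation amounts to dropping $Z$. All cubic and quartic terms stay inside one positive operator, so they need not be normal ordered or estimated separately. We also need no derivative estimates for $c$ and $s$, no commutator series, and no explicit constants: the phase is identified by a vacuum expectation.

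The identity \eqref{eq:square} is a time-dependent Fock space version of the device of \cite{BFS,FS}. The Gr\"onwall argument for energy and number of excitations, and the use of particle number conservation to control $\cN^2/N$, come from \cite{BdOS,BCS}. The bound $V_N\le CN^\beta(-\Delta)$ was used for similar purposes in \cite{NN}. Our contribution is to carry out the whole comparison with the square left intact. Besides elementary Fock space calculus, we only quote Kato's theorem on evolution equations, a Strichartz estimate and the Sobolev product inequality.

\section{The Fluctuation Dynamics}

Throughout, $N$ is large, $\nn=\cN+1$, and a dot denotes $\partial_t$. Constants may depend on $V,\beta,\ell$ and $\|\ph_0\|_{H^4}$, but not on $N$ or $t$. We write $a\lesssim b$ for $a\le Ce^{K|t|}b$, and $C_t$ for any quantity of the form $C\exp(c_1\exp(c_2|t|))$. The symbol $\equiv$ means equality up to an additive real number, which may depend on $N$ and $t$.

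The next three lemmas contain the one-particle estimates that we need. They are proved in Appendices \ref{app:scatt}, \ref{app:NLS} and \ref{app:kernel}.

\begin{lemma}\label{lm:scatt}
We have $0<f_N\le2$, $0\le\nu_N\le C$ and
\[
|w_N(x)|\le\frac C{|x|+N^{-\beta}},\quad |\nabla w_N(x)|\le\frac C{(|x|+N^{-\beta})^2},\quad
|\nu_N-\nu_\infty|+\|w_N-w_\infty\|_2\le CN^{-\alpha}.
\]
\end{lemma}

\begin{lemma}\label{lm:NLS}
For $N\le\infty$, equation \eqref{eq:NLS} has a unique solution in $C(\bR;H^4)\cap C^1(\bR;H^2)\cap C^2(\bR;L^2)$. Its $L^2$ norm is conserved, and
\begin{gather*}
\|\ph^N_t\|_{H^1}\le C,\qquad \|\ph^N_t\|_{H^4}+\|\dot\ph^N_t\|_{H^2}+\|\ddot\ph^N_t\|_2\lesssim1,\\
\|\ph^N_t-\ph^\infty_t\|_{H^2}+\|\dot\ph^N_t-\dot\ph^\infty_t\|_2\le C_tN^{-\alpha}.
\end{gather*}
\end{lemma}

\begin{lemma}\label{lm:kernel}
\begin{itemize}
\item[i)] For $N\le\infty$ we have $\|k\|_2\le C$. The $L^2$ norms of $\dot k,\ddot k,\rho,\dot\rho$ are $\lesssim1$. So are the operator norms of $h,J,\wJ,\kappa$ and of their time derivatives.
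\item[ii)] The kernel $\varepsilon=\kappa+\wJ-\rho$ vanishes for $N=\infty$. For $N<\infty$,
\[
\|\varepsilon\|_2+\|\dot\varepsilon\|_2+\|\wJ-J\|_\op\lesssim N^{-\alpha}.
\]
\item[iii)] For $N<\infty$, let $p=c-1$ and $\sigma(x,y)=s(x,y)+w_N(x-y)\ph(x)\ph(y)$. The function $x\mapsto\|p_x\|_2+\|s_x\|_2+\|\dot p_x\|_2+\|\dot s_x\|_2$ has norm $\lesssim1$ in $L^2\cap L^\infty$, and
\[
\int dxdy\,V_N(x-y)\big(|\sigma(x,y)|^2+|\dot\sigma(x,y)|^2\big)\lesssim1 .
\]
\end{itemize}
All these time derivatives are continuous in the respective norms.
\end{lemma}

The fluctuation dynamics is $\cU_N(t)=T_{N,t}^*W_{N,t}^*e^{-it\cH_N}W_{N,0}T_{N,0}$. Its generator is
\begin{equation}\label{eq:LN}
\cL_N(t)=(i\partial_tT^*)T+T^*\big[(i\partial_tW^*)W+W^*\cH_NW\big]T .
\end{equation}
For fixed $N<\infty$, the potential $V_N$ is bounded, and $\ph$ and $k$ are $C^1$ functions of $t$ with values in $H^2$. Hence each factor of $\cU_N(t)$ preserves $\cD=\dom(\cK)\cap\dom(\cN^2)$. For $\xi\in\cD$, the vector $\psi_t=\cU_N(t)\xi$ is continuous in the graph norm of $\cD$ and solves $i\dot\psi_t=\cL_N(t)\psi_t$ in $\cF$.

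\begin{prop}\label{prop:main}
For every $\xi\in\dom(\cK+\cN)$,
\[
\big\|\cU_N(t)\xi-e^{-i\int_0^t\eta_N(t')dt'}\cU_{2,N}(t;0)\xi\big\|^2\le C_tN^{-\alpha}\|(\cK+\nn)\xi\|^2 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Apply Proposition \ref{prop:main} to $\xi_N$, and use that $W_{N,t}T_{N,t}$ is unitary.
\end{proof}

Sections \ref{s:gen} and \ref{s:growth} are devoted to the proof of Proposition \ref{prop:main}.

\section{The Structure of the Generator}\label{s:gen}

By a quadratic operator we mean $Q=d\Gamma(q)+P(g)$, with $q$ self-adjoint and $g$ symmetric. We put $|Q|=\|q\|_\op+\|g\|_2$. The usual bounds for creation and annihilation operators give
\begin{equation}\label{eq:Qbd}
\|Q\psi\|\le C|Q|\,\|\nn\psi\|,\qquad |\langle\psi,Q\psi\rangle|\le C|Q|\,\langle\psi,\nn\psi\rangle ,
\end{equation}
and the same bounds for $i[\cN,Q]=P(2ig)$. A time-dependent $Q$ is called \emph{admissible} if it is $C^1$ in the norm $|\cdot|$ and $|Q|+|\dot Q|\lesssim1$. The square in \eqref{eq:square} gives rise to the non-negative operator
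\begin{equation}\label{eq:S}
\begin{split}
\cS&=\frac1{2N}\int dxdy\,V_N(x-y)\,Y_{xy}^*Y_{xy},\\
Y_{xy}&=T^*W^*\big(a_xa_y-Nf_N(x-y)\ph(x)\ph(y)\big)WT .
\end{split}
\end{equation}

\begin{theorem}\label{thm:gen}
There are admissible $Q_1,Q_2$ such that
\begin{equation}\label{eq:gen}
\cL_N\equiv\cK+\cS+Q_1\quad(N<\infty),\qquad\quad \cL_{2,N}\equiv\cK+Q_2\quad(N\le\infty).
\end{equation}
For $N<\infty$, $\psi\in\cD$ and $\zeta\in\dom(\cK+\cN)$, we have $\langle\zeta,\cS\zeta\rangle\lesssim\|(\cK+\nn)\zeta\|^2$ and
\begin{equation}\label{eq:Sdot}
|\langle\psi,\dot\cS\psi\rangle|+|\langle\psi,[\cS,\cN]\psi\rangle|\lesssim\langle\psi,(\cS+\nn+\nn^2/N)\psi\rangle .
\end{equation}
Moreover, the quadratic form $\cE=\cL_N-\eta_N-\cL_{2,N}$ satisfies
\begin{equation}\label{eq:err}
|\langle\psi,\cE\zeta\rangle|\lesssim N^{-\alpha}\,\langle\psi,(\cK+\cS+\nn)\psi\rangle^{1/2}\,\|(\cK+\nn)\zeta\| .
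\end{equation}
\end{theorem}

\subsection{Analysis of $\cL_{2,N}$}\label{ss:quad}

In this subsection $N\le\infty$. We associate to $Q=d\Gamma(q)+P(g)$ and to $k$ the self-adjoint matrices
\[
M(Q)=\begin{pmatrix}q&g\\ \bar g&\bar q\end{pmatrix},\qquad
\bk=\begin{pmatrix}0&k\\ \bar k&0\end{pmatrix},\qquad\text{so that}\quad
e^{\bk}=\begin{pmatrix}c&s\\ \bar s&\bar c\end{pmatrix}.
\]
We write $\|Q\|_\op$ and $\|Q\|_\HS$ for the norms of $M(Q)$; note that $|Q|\le\|Q\|_\HS$. For $0\le\tau\le1$, let $\Theta_\tau$ be defined like $\Theta$, with $\tau k$ in place of $k$, and put $\cR_\tau Q=\Theta_\tau Q-Q$. Equation \eqref{eq:A} says that
\begin{equation}\label{eq:theta}
M(\Theta_\tau Q)=e^{\tau\bk}M(Q)e^{\tau\bk}.
\end{equation}
The point of the next lemma is that $\cR_\tau$ maps bounded coefficients to Hilbert--Schmidt coefficients.

\begin{lemma}\label{lm:R}
We have
\[
\|\cR_\tau Q\|_\HS\le C\|M(Q)\bk\|_\HS\le C\|Q\|_\op .
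\]
If $\cR'_\tau$ is associated with another symmetric kernel $k'$ with $\|k'\|_2\le C$, then
\[
\|\cR_\tau Q-\cR'_\tau Q\|_\HS\le C\|k-k'\|_2\|Q\|_\op .
\]
If $Q$ is $C^1$ in time in the norm $\|\cdot\|_\op$, with $\|Q\|_\op+\|\dot Q\|_\op\lesssim1$, then $\cR_\tau Q$ is admissible.
\end{lemma}

\begin{proof}
With $M=M(Q)$, the matrix of $\cR_\tau Q$ is $\int_0^\tau d\tau'\,e^{\tau'\bk}(\bk M+M\bk)e^{\tau'\bk}$. The first bound follows, since $\|k\|_2\le C$ and $\bk M=(M\bk)^*$. The exponential series shows that $k\mapsto e^{\tau\bk}-1$ is a smooth map into the Hilbert--Schmidt operators, with bounded derivative on bounded sets. Together with \eqref{eq:theta} and $\|\dot k\|_2\lesssim1$, this gives the other two claims.
\end{proof}

We have $\bk M(\cK)+M(\cK)\bk=M(P(\kappa))$. Differentiating \eqref{eq:theta} in $\tau$, we therefore find
\[
\Theta\cK=\cK+\int_0^1d\tau\,\Theta_\tau P(\kappa)=\cK+P(\kappa)+\int_0^1d\tau\,\cR_\tau P(\kappa).
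\]
The matrices are understood here as forms on $H^1\oplus H^1$. This space is preserved by $e^{\tau\bk}$, also for $N=\infty$, because $\nabla w_N\in L^1$ and $\ph^2\in W^{1,\infty}$ imply that $k$ is bounded from $L^2$ to $H^1$. Next, Duhamel's formula and $-i\dot B=P(-i\dot k)$ give
\begin{equation}\label{eq:dT}
(i\partial_tT^*)T=\int_0^1d\tau\,e^{-\tau B}P(-i\dot k)e^{\tau B}\equiv P(-i\dot k)+\int_0^1d\tau\,\cR_\tau P(-i\dot k).
\end{equation}
Inserting both formulas in \eqref{eq:L2}, we obtain $\cL_{2,N}\equiv\cK+Q_2$ with
\begin{equation}\label{eq:Q2}
Q_2=d\Gamma(h)+P(\rho-i\dot k)+\cR_1\big(d\Gamma(h)+P(J)\big)+\int_0^1d\tau\,\cR_\tau P(\kappa-i\dot k).
\end{equation}
By Lemma \ref{lm:kernel} i) and Lemma \ref{lm:R}, $Q_2$ is admissible.

\subsection{Analysis of $\cL_N$}\label{ss:full}

Let now $N<\infty$. The identity \eqref{eq:square}, which is checked by multiplying out, reads
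\[
\cH_N\equiv\cK+P(\wJ)+WT\cS T^*W^* .
\]
The Weyl operator satisfies $W^*a_xW=a_x+\sqrt N\ph(x)$ and
\begin{equation}\label{eq:dW}
(i\partial_tW^*)W=-\sqrt N\big(a^*(i\dot\ph)+a(i\dot\ph)\big)-N\langle\ph,i\dot\ph\rangle .
\end{equation}
Hence the linear part of $(i\partial_tW^*)W+W^*(\cK+P(\wJ))W$ is
\[
\sqrt N\,a^*\big(-i\dot\ph-\Delta\ph+\wJ\bar\ph\big)+\hc
\]
It vanishes by \eqref{eq:NLS}. Thus \eqref{eq:LN} becomes
\[
\cL_N\equiv(i\partial_tT^*)T+\Theta\cK+\Theta P(\wJ)+\cS .
\]
Subtracting \eqref{eq:L2} and recalling that $\varepsilon=\kappa+\wJ-\rho$, we arrive at
\begin{equation}\label{eq:diff}
\cL_N-\cL_{2,N}\equiv\cS-\Theta\,d\Gamma(h)+Q_0,\qquad Q_0=P(\varepsilon)+\cR_1P(\wJ-J).
\end{equation}
By Lemmas \ref{lm:kernel} and \ref{lm:R}, the operators $Q_0$ and $\Theta\,d\Gamma(h)=d\Gamma(h)+\cR_1d\Gamma(h)$ are admissible, and
\begin{equation}\label{eq:Q0}
|Q_0|\lesssim N^{-\alpha}.
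\end{equation}

\subsection{Analysis of $Y_{xy}$}

Write $A_x=a_x+d_x$ with $d_x=a(p_x)+a^*(s_x)$. Since $[a_x,d_y]=s(x,y)$, the definition \eqref{eq:S} gives
\begin{equation}\label{eq:Y}
Y_{xy}=\sqrt NX_{xy}+Z_{xy},\qquad Z_{xy}=a_xa_y+D_{xy},
\end{equation}
where
\[
X_{xy}=\ph(x)A_y+\ph(y)A_x,\qquad D_{xy}=d_xA_y+d_ya_x+\sigma(x,y).
\]
For a family of operators $F=(F_{xy})$ we set
\[
\|F\psi\|_V^2=\int dxdy\,V_N(x-y)\|F_{xy}\psi\|^2,
\]
and we denote the corresponding inner product by $\langle\cdot,\cdot\rangle_V$. In particular, $\|Y\psi\|_V^2=2N\langle\psi,\cS\psi\rangle$.

\begin{lemma}\label{lm:XZ}
For $j\in\{-\frac12,0,\frac12\}$,
\begin{equation}\label{eq:XD}
\|\nn^jX\psi\|_V\lesssim\|\nn^{j+1/2}\psi\|,\qquad \|\nn^jD\psi\|_V\lesssim\|\nn^{j+1}\psi\| .
\end{equation}
The same bounds hold for the time derivatives of $X$ and $D$, and for their commutators with $\cN$. Moreover,
\begin{equation}\label{eq:Z}
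\|\nn^jZ\psi\|_V\lesssim N^{\beta/2}\|(\cK+\nn)^{1/2}\nn^{j+1/2}\psi\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $b_x$ be one of $a(p_x),a^*(s_x),a(\dot p_x),a^*(\dot s_x)$. By Lemma \ref{lm:kernel} iii), for $|j|\le1$,
\[
\sup_x\|\nn^jb_x\psi\|\lesssim\|\nn^{j+1/2}\psi\|,\qquad \int dx\,\|\nn^jb_x\psi\|^2\lesssim\|\nn^{j+1/2}\psi\|^2 .
\]
The second bound also holds for $b_x=a_x$. Up to exchanging $x$ and $y$, each term of $X$ or $\dot X$ has the form $\ph(x)b_y$ or $\dot\ph(x)b_y$. Each term of $D$ or $\dot D$ is $\sigma$, $\dot\sigma$ or a product $b_xb'_y$ whose left factor is not $a_x$. In every product we bound the left factor uniformly in $x$, use $\int dx\,V_N(x-y)=b_0$, and then integrate over $y$. The terms $\sigma,\dot\sigma$ are controlled by Lemma \ref{lm:kernel} iii). This proves \eqref{eq:XD}, also for $\dot X$ and $\dot D$. Commuting with $\cN$ only multiplies each term by an integer between $-2$ and $2$.

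It remains to bound $a_xa_y$. We have $V_N(x)\le CN^\beta|x|^{-2}$. For $\psi$ in the $n$-particle sector, Hardy's inequality gives
\[
\int dxdy\,V_N(x-y)\|a_xa_y\psi\|^2=n(n-1)\langle\psi,V_N(x_1-x_2)\psi\rangle\le CN^\beta(n-1)\langle\psi,\cK\psi\rangle .
\]
Multiplying by $(n-1)^{2j}$ and summing over $n\ge2$, we obtain \eqref{eq:Z}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}

Subsections \ref{ss:quad} and \ref{ss:full} prove \eqref{eq:gen}, with $Q_1=Q_2+Q_0-\Theta\,d\Gamma(h)$. The bound on $\langle\zeta,\cS\zeta\rangle$ follows from \eqref{eq:Y} and Lemma \ref{lm:XZ}.

To prove \eqref{eq:Sdot}, put $F_{xy}=Y_{xy}-a_xa_y=\sqrt NX_{xy}+D_{xy}$. By Lemma \ref{lm:XZ},
\[
N^{-1}\big(\|F\psi\|_V^2+\|\dot F\psi\|_V^2+\|[F,\cN]\psi\|_V^2\big)\lesssim\langle\psi,(\nn+\nn^2/N)\psi\rangle .
\]
We have $\dot Y=\dot F$ and $[Y,\cN]=2Y-2F+[F,\cN]$. Hence \eqref{eq:Sdot} follows by Cauchy--Schwarz from
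\[
\langle\psi,\dot\cS\psi\rangle=\frac1N\,\mathrm{Re}\,\langle Y\psi,\dot Y\psi\rangle_V,\qquad
\langle\psi,[\cS,\cN]\psi\rangle=\frac iN\,\mathrm{Im}\,\langle Y\psi,[Y,\cN]\psi\rangle_V .
\]

We turn to \eqref{eq:err}. By the definitions of $h$ and $X$,
\[
\Theta\,d\Gamma(h)\equiv T^*d\Gamma(h)T=\frac12\int dxdy\,V_N(x-y)X_{xy}^*X_{xy}.
\]
Since $Y^*Y-NX^*X=Y^*Z+\sqrt NZ^*X$, equation \eqref{eq:diff} shows that $\cE=\cE'+\theta$, where $\theta$ is a real number and
\[
\langle\psi,\cE'\zeta\rangle=\frac1{2N}\langle Y\psi,Z\zeta\rangle_V+\frac1{2\sqrt N}\langle\nn^{-1/2}Z\psi,\nn^{1/2}X\zeta\rangle_V+\langle\psi,Q_0\zeta\rangle .
\]
By Lemma \ref{lm:XZ}, \eqref{eq:Qbd} and \eqref{eq:Q0},
\[
\begin{split}
|\langle\psi,\cE'\zeta\rangle|\lesssim{}&N^{(\beta-1)/2}\langle\psi,\cS\psi\rangle^{1/2}\|(\cK+\nn)\zeta\|\\
&+N^{(\beta-1)/2}\|(\cK+\nn)^{1/2}\psi\|\,\|\nn\zeta\|+N^{-\alpha}\|\psi\|\,\|\nn\zeta\| .
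\end{split}
\]
Thus $\cE'$ satisfies \eqref{eq:err}. To bound $\theta$, note that linear terms have zero expectation in $T\Omega$. So \eqref{eq:LN}, \eqref{eq:dW} and the definitions \eqref{eq:L2}, \eqref{eq:eta} give
\[
\langle\Omega,\cL_N\Omega\rangle=\eta_N+\langle\Omega,(i\partial_tT^*)T\,\Omega\rangle=\eta_N+\langle\Omega,\cL_{2,N}\Omega\rangle .
\]
In other words, $\langle\Omega,\cE\Omega\rangle=0$. Therefore $|\theta|=|\langle\Omega,\cE'\Omega\rangle|\lesssim N^{-\alpha}$, by the bound just proved with $\psi=\zeta=\Omega$. \qed

\section{Growth of the Energy of the Fluctuations}\label{s:growth}

Additive constants in a generator only change the phase of the solution, so we ignore them in the next two proofs. Both proofs use that two solutions of $i\dot u_t=H(t)u_t$, with $H(t)$ symmetric, satisfy
\begin{equation}\label{eq:energy}
\frac d{dt}\langle v_t,H(t)u_t\rangle=\langle v_t,\dot H(t)u_t\rangle .
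\end{equation}
This follows by taking difference quotients, provided that $u_t,v_t$ are continuous in a fixed domain on which $H(t)$ is a $C^1$ family.

\begin{prop}\label{prop:full}
For $\xi\in\cD$ and $\psi_t=\cU_N(t)\xi$,
\[
\langle\psi_t,(\cK+\cS+\nn)\psi_t\rangle\le C_t\|(\cK+\nn)\xi\|^2 .
\]
\end{prop}

\begin{proof}
Call the left side $e(t)$, and put $E=\|(\cK+\nn)\xi\|^2$. By Theorem \ref{thm:gen}, $e(0)\le CE$.

We first control $\nn^2/N$, following \cite{BdOS}. Since $T^*\cN T=\cN+\cR_1\cN+\|s\|_2^2$, and similarly with $-k$ in place of $k$, we have $\|\nn T^{\pm1}\psi\|\le C\|\nn\psi\|$. Consider
\[
\cM_t=T^*W^*\big(\cN-N\|\ph_0\|_2^2\big)WT=T^*\cN T+\sqrt N\,T^*\big(a^*(\ph)+a(\ph)\big)T .
\]
The norm $\|\cM_t\psi_t\|$ is constant, because $\cH_N$ commutes with $\cN$. By \eqref{eq:A}, the last term of $\cM_t$ is bounded by $C\sqrt N\nn^{1/2}$. Hence
\[
\|\nn\psi_t\|\le C\|(T^*\cN T+1)\psi_t\|\le C\|\cM_0\xi\|+C\sqrt N\|\nn^{1/2}\psi_t\| ,
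\]
and thus $\|\nn\psi_t\|^2/N\le C(E+e(t))$.

From \eqref{eq:gen} and \eqref{eq:energy} we obtain
\[
\frac d{dt}\langle\psi_t,(\cK+\cS+Q_1)\psi_t\rangle=\langle\psi_t,(\dot\cS+\dot Q_1)\psi_t\rangle,\qquad
\frac d{dt}\langle\psi_t,\nn\psi_t\rangle=\langle\psi_t,i[\cS+Q_1,\cN]\psi_t\rangle .
\]
By \eqref{eq:Qbd} and \eqref{eq:Sdot}, both derivatives are $\lesssim E+e(t)$ in absolute value. We integrate them and use $|\langle\psi_t,Q_1\psi_t\rangle|\lesssim\langle\psi_t,\nn\psi_t\rangle$. This gives
\[
e(t)\lesssim E+\Big|\int_0^te(t')\,dt'\Big| ,
\]
and Gr\"onwall's lemma concludes the proof.
\end{proof}

For the quadratic dynamics we use Kato's theorem \cite{Kato}, in the following form. Let $H(t)$ be self-adjoint on a fixed domain, and let $t\mapsto H(t)u$ be $C^1$ for every $u$ in this domain. Then there is a unique unitary propagator $U(t;t')$ which preserves the domain and for which $U(t;t')u$ is a $C^1$ solution of $i\dot u_t=H(t)u_t$, for every such $u$.

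\begin{prop}\label{prop:quad}
For $N\le\infty$, the propagator $\cU_{2,N}$ exists and preserves $\dom(\cK+\cN)$. Moreover,
\[
\|(\cK+\nn)\,\cU_{2,N}(t;0)\xi\|\le C_t\|(\cK+\nn)\xi\| .
\]
\end{prop}

\begin{proof}
Fix $t_0>0$ and let $|t|\le t_0$. Since $Q_2$ is admissible, we can choose $\mu=Ce^{Kt_0}\ge1$ such that
\[
\|Q_2u\|+\|\dot Q_2u\|+\|[\cN,Q_2]u\|\le\frac\mu2\|\nn u\| .
\]
The substitution $u_t=e^{-i\mu t\nn}\zeta_t$ turns $i\dot\zeta_t=(\cK+Q_2)\zeta_t$ into $i\dot u_t=H(t)u_t$, with
\[
H(t)=\cK+\mu\nn+e^{-i\mu t\nn}Q_2\,e^{i\mu t\nn}.
\]
By the Kato--Rellich theorem, $H(t)$ is self-adjoint on $\dom(\cK+\cN)$. Furthermore,
\[
\tfrac12\|(\cK+\mu\nn)u\|\le\|H(t)u\|\le\tfrac32\|(\cK+\mu\nn)u\|,\qquad
\|\dot H(t)u\|\le\frac{\mu^2}2\|\nn u\|\le\mu\|H(t)u\| .
\]
Kato's theorem provides the propagator. Integrating \eqref{eq:energy} and taking the supremum over normalized solutions $v_t$, we get
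\[
\|H(t)u_t\|\le\|H(0)\xi\|+\mu\Big|\int_0^t\|H(t')u_{t'}\|\,dt'\Big| .
\]
Hence $\|(\cK+\nn)\zeta_t\|\le3\mu e^{\mu|t|}\|(\cK+\nn)\xi\|$. Now take $t_0=|t|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By density we may assume that $\xi\in\cD$. Let $\psi_t=\cU_N(t)\xi$ and $\zeta_t=e^{-i\int_0^t\eta_N(t')dt'}\cU_{2,N}(t;0)\xi$. By \eqref{eq:err} and Propositions \ref{prop:full} and \ref{prop:quad},
\[
\Big|\frac d{dt}\|\psi_t-\zeta_t\|^2\Big|=2\,\big|\mathrm{Im}\,\langle\psi_t,\cE\zeta_t\rangle\big|\le C_tN^{-\alpha}\|(\cK+\nn)\xi\|^2 .
\]
Since $\psi_0=\zeta_0$, the claim follows by integration.
\end{proof}

\section{Comparison with the Limiting Dynamics}

Theorem \ref{thm:main2} follows from the continuity of the expression \eqref{eq:Q2} in its kernels.

\begin{lemma}\label{lm:limit}
We have $\|(\cL_{2,N}-\cL_{2,\infty})\zeta\|\le C_tN^{-\alpha}\|(\cK+\nn)\zeta\|$.
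\end{lemma}

\begin{proof}
We mark by a prime the objects with $N=\infty$. Since $\|v\odot u\|_2=\|v\|_2\|u\|_2$, Lemmas \ref{lm:scatt} and \ref{lm:NLS} give
\begin{equation}\label{eq:kk}
\|k-k'\|_2+\|\dot k-\dot k'\|_2+\|\rho-\rho'\|_2\le C_tN^{-\alpha},\qquad \|\nabla_xk\|_2\lesssim N^{\beta/2}.
\end{equation}
Next, each of the operators $q=h-h'$, $J-J'$, $\kappa-\kappa'$ satisfies
\begin{equation}\label{eq:q}
\|qu\|_2\le C_t\big(N^{-\alpha}\|u\|_2+N^{-\beta}\|\nabla u\|_2\big).
\end{equation}
For the first two, this follows from $\|\ph-\ph'\|_\infty\le C_tN^{-\alpha}$, from $\|\ph\|_{W^{1,\infty}}\lesssim1$, and from
\begin{equation}\label{eq:moll}
\|V_N*v-b_0v\|_r\le CN^{-\beta}\|\nabla v\|_r\qquad(r=2,\infty).
\end{equation}
For the third, write $\kappa-\kappa'=(\rho-\rho')+\varepsilon-(\wJ-J)-(J-J')$ and use Lemma \ref{lm:kernel} ii).

We now compare the terms in \eqref{eq:Q2}. On the $n$-particle sector, \eqref{eq:q} yields
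\[
\|d\Gamma(h-h')\zeta\|\le C_tN^{-\alpha}\sum_{j=1}^n\|(1-\Delta_j)^{1/2}\zeta\|\le C_tN^{-\alpha}\|(\cK+\nn)\zeta\| .
\]
The term $P(\rho-i\dot k)$ is handled by \eqref{eq:kk} and \eqref{eq:Qbd}. The other differences have the form
\[
\cR_\tau Q-\cR'_\tau Q'=\cR_\tau(Q-Q')+(\cR_\tau-\cR'_\tau)Q',
\]
where $\|Q'\|_\op\lesssim1$ and the blocks of $M(Q-Q')$ satisfy \eqref{eq:q}. By Lemma \ref{lm:R} and \eqref{eq:kk}, their Hilbert--Schmidt norm is at most
\[
C_t\big(N^{-\alpha}\|k\|_2+N^{-\beta}\|\nabla_xk\|_2+\|k-k'\|_2\big)\le C_tN^{-\alpha},
\]
so \eqref{eq:Qbd} applies again. Finally, by \eqref{eq:dT}, the additive constant in $\cL_{2,N}$ is
\[
\langle\Omega,(i\partial_tT^*)T\,\Omega\rangle=\int_0^1d\tau\,\mathrm{Re}\,\langle-i\dot k,c_\tau s_\tau\rangle_\HS ,
\]
where $c_\tau,s_\tau$ are given by \eqref{eq:A} with $\tau k$ in place of $k$. By \eqref{eq:kk}, it differs from its value at $N=\infty$ by at most $C_tN^{-\alpha}$.
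\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
By Duhamel's formula, Lemma \ref{lm:limit} and Proposition \ref{prop:quad},
\[
\|(\cU_{2,N}(t;0)-\cU_{2,\infty}(t;0))\xi_N\|\le\Big|\int_0^tdt'\,\big\|(\cL_{2,N}(t')-\cL_{2,\infty}(t'))\,\cU_{2,N}(t';0)\xi_N\big\|\Big|\le C_tN^{-\alpha}.
\]
We conclude with Theorem \ref{thm:main1} and the triangle inequality.
\end{proof}

\appendix

\section{Properties of the Neumann Ground State}\label{app:scatt}

\begin{proof}[Proof of Lemma \ref{lm:scatt}]
Choose $r_0$ such that $V$ is supported in $|x|\le r_0$, and let $r_0N^{-\beta}<\ell$. The ground state $f_N$ is positive and radial. Since $V\ge0$, and using a constant trial function, we have $0\le\nu_N\le\nu_\infty$. Integrating \eqref{eq:neumann} over the ball of radius $r\le\ell$ gives
\begin{equation}\label{eq:ode}
-4\pi r^2\,\partial_rw_N(r)=\int_{|x|\le r}dx\,\big(\tfrac12V_N-\nu_N\big)f_N .
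\end{equation}
The right side is bounded by $C\|f_N\|_\infty\min(1,(N^\beta r)^3)$. Since $w_N(\ell)=0$, we obtain
\[
|\partial_rw_N(r)|\le\frac{C\|f_N\|_\infty}{(r+N^{-\beta})^2},\qquad |w_N(r)|\le\frac{C\|f_N\|_\infty}{r+N^{-\beta}} .
\]
In particular $\|f_N\|_\infty\le1+CN^{\beta-1}\|f_N\|_\infty$. Hence $f_N\le2$ for large $N$, the two pointwise bounds follow, and $f_N=1+O(N^{\beta-1})$ uniformly.

At $r=\ell$ the left side of \eqref{eq:ode} vanishes, so $\nu_N=\nu_\infty+O(N^{\beta-1})$. We compare \eqref{eq:ode} with $-4\pi r^2\partial_rw_\infty=\frac12b_0(1-r^3/\ell^3)$ and integrate from $r$ to $\ell$. This gives
\[
|w_N(r)-w_\infty(r)|\le\frac Cr\Big(N^{\beta-1}+\mathbf 1(r\le r_0N^{-\beta})\Big).
\]
Therefore $\|w_N-w_\infty\|_2\le C(N^{\beta-1}+N^{-\beta/2})\le CN^{-\alpha}$.
\end{proof}

\section{Properties of the Condensate Wave Function}\label{app:NLS}

The argument is standard; compare \cite{BdOS}. We use the product inequality \cite[Appendix A]{Tao}
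\[
\|uv\|_{H^m}\le C\big(\|u\|_\infty\|v\|_{H^m}+\|u\|_{H^m}\|v\|_\infty\big)
\]
and the following Strichartz estimate \cite[Section 2.3]{Caz}. If $i\dot u=-\Delta u+F$ on an interval $I$ containing $t_0$, then
\[
\|u\|_{L^{8/3}(I;W^{1,4})}\le C\big(\|u(t_0)\|_{H^1}+\|F\|_{L^1(I;H^1)}\big).
\]

\begin{proof}[Proof of Lemma \ref{lm:NLS}]
For $N\le\infty$, $U_N=V_Nf_N$ is an even non-negative measure of mass at most $2b_0$. Hence $G_N(u)=(U_N*|u|^2)u$ is locally Lipschitz on $H^2$ and on $H^4$, uniformly in $N$, and
\begin{equation}\label{eq:tame}
\|G_N(u)\|_{H^m}\le C\|u\|_\infty^2\|u\|_{H^m}\qquad(m=1,4).
\end{equation}
The contraction principle gives a unique local solution in $H^4$, which continues as long as its $H^4$ norm stays bounded. Conservation of mass and energy, together with $U_N\ge0$, gives $\|\ph\|_{H^1}\le C$.

Let $y(\tau)$ be the norm of $\ph$ in $L^{8/3}([t_0,t_0+\tau];L^\infty)$. The embedding $W^{1,4}\subset L^\infty$, the Strichartz estimate, \eqref{eq:tame} and H\"older's inequality imply $y(\tau)\le C+C\tau^{1/4}y(\tau)^2$. By continuity, $y(\tau)\le2C$ up to a time $\tau_0>0$ independent of $N$ and $t_0$. Summing over intervals, we find
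\[
\Big|\int_0^tdt'\,\|\ph_{t'}^N\|_\infty^2\Big|\le C(1+|t|).
\]
Duhamel's formula, \eqref{eq:tame} with $m=4$ and Gr\"onwall's lemma now give global existence and $\|\ph\|_{H^4}\lesssim1$. The statements on $\dot\ph$ and $\ddot\ph$ follow from \eqref{eq:NLS} and its time derivative.

Since $\|U_N-V_N\|_1\le CN^{\beta-1}$, the bound \eqref{eq:moll} gives $\|U_N*v-b_0v\|_{H^2}\le CN^{-\alpha}\|v\|_{H^3}$. Therefore
\[
\|G_N(\ph^N_t)-G_\infty(\ph^\infty_t)\|_{H^2}\lesssim\|\ph^N_t-\ph^\infty_t\|_{H^2}+N^{-\alpha}.
\]
By Duhamel's formula and Gr\"onwall's lemma, $\|\ph^N_t-\ph^\infty_t\|_{H^2}\le C_tN^{-\alpha}$. The bound on $\dot\ph^N_t-\dot\ph^\infty_t$ then follows from \eqref{eq:NLS}.
\end{proof}

\section{Properties of the Kernels}\label{app:kernel}

\begin{proof}[Proof of Lemma \ref{lm:kernel}]
We use Lemmas \ref{lm:scatt} and \ref{lm:NLS} throughout, together with
\[
\|v\odot u\|_2=\|v\|_2\|u\|_2,\qquad \sup_x\|(v\odot u)_x\|_2\le\|v\|_2\|u\|_\infty .
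\]
Continuity in time is inherited from $\ph\in C^1(\bR;H^2)\cap C^2(\bR;L^2)$.

i) We have $\|k\|_2=\|w_N\|_2\|\ph\|_4^2\le C$. The bounds on $\dot k,\ddot k,\rho,\dot\rho$ follow in the same way, since $H^2$ is an algebra. The operators $h,J,\wJ$ and their derivatives are built from multiplications by $\ph,\dot\ph\in L^\infty$ and convolutions with measures of mass at most $2b_0$. The bounds on $\kappa=\rho+\varepsilon-\wJ$ follow from ii).

ii) In the variables $z=x-y$ and $R=(x+y)/2$ we have $\Delta_x+\Delta_y=2\Delta_z+\frac12\Delta_R$. Thus
\[
\kappa=2\Delta w_N\odot\ph^2+\tfrac12w_N\odot\Delta(\ph^2).
\]
For $N=\infty$ we have $2\Delta w_\infty=-b_0\delta+2\nu_\infty\mathbf 1_\ell$, so $\varepsilon=0$. For $N<\infty$, equation \eqref{eq:neumann} and the Neumann condition give $2\Delta w_N=-V_Nf_N+2\nu_Nf_N\mathbf 1_\ell$ on $\bR^3$. Hence
\[
\varepsilon=(V_Nf_N)(z)\,\gamma+\frac{2\nu_N}Nk,\qquad \gamma=\ph(R+z/2)\ph(R-z/2)-\ph(R)^2 .
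\]
The function $\gamma$ is even in $z$ and vanishes at $z=0$. Taylor's formula, with $H^2\subset L^\infty\cap W^{1,4}$, gives
\begin{equation}\label{eq:gamma}
\|\gamma\|_{L^2(dR)}+\|\dot\gamma\|_{L^2(dR)}\le C|z|^2\|\ph\|_{H^2}\big(\|\ph\|_{H^2}+\|\dot\ph\|_{H^2}\big)\lesssim|z|^2 .
\end{equation}
Since $\||z|^2V_N\|_2=CN^{-\beta/2}$, we obtain $\|\varepsilon\|_2+\|\dot\varepsilon\|_2\lesssim N^{-\beta/2}$. Also $\|\wJ-J\|_\op\lesssim\|V_N(f_N-1)\|_1\le CN^{\beta-1}$.

iii) The function $m(x)=\|k_x\|_2+\|\dot k_x\|_2$ has norm $\lesssim1$ in $L^2\cap L^\infty$. By \eqref{eq:A}, we can write $p=G_1\bar k$, $s=G_2k$ and $s-k=kG_3k$, where the $G_i$ are power series in $k,\bar k$ with $\|G_i\|_\op+\|\dot G_i\|_\op\lesssim1$. Hence
\[
\|p_x\|_2+\|s_x\|_2+\|\dot p_x\|_2+\|\dot s_x\|_2\lesssim m(x),\qquad
|(s-k)(x,y)|+|(\dot s-\dot k)(x,y)|\lesssim m(x)m(y).
\]
Finally, $\sigma=(s-k)+w_N(z)\gamma$. With \eqref{eq:gamma} and $|w_N(z)|\le C/|z|$, we conclude that
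\[
\int dxdy\,V_N(x-y)\big(|\sigma|^2+|\dot\sigma|^2\big)\lesssim\|m\|_\infty^2\|m\|_2^2+\int dz\,V_N(z)|z|^2\lesssim1 .\qedhere
\]
\end{proof}

\end{document}
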